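\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\title{Prescribing scalar curvatures:\\ the topology of the exit set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a sign changing function $K$ on a closed manifold of negative Yamabe invariant, Mayer and Zhu attach an exit set $E$. They show that $K$ is a conformal scalar curvature if $E$ is not contractible, and give an example with $E$ disconnected. We prove that in dimensions $3,4,5$ each non zero reduced homology group of $E$ forces a saddle point of the corresponding Morse index, and that this fails on every such manifold of dimension at least $6$. We compute the homotopy type of $E$ for non resonant multi peak functions and disprove a conjecture on its components. In every dimension we realize arbitrary finitely presented fundamental groups and arbitrary finitely generated homology.
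\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g_0)$ be a closed, connected manifold of dimension $n\geq3$ and negative Yamabe invariant, normalized by $R_{g_0}=-1$. Put $q=\frac{2n}{n-2}$, $p=q-1$ and $c_n=\frac{4(n-1)}{n-2}$. The metric $g_u=u^{\frac4{n-2}}g_0$ has scalar curvature $K$ exactly when
\begin{equation}\label{eq}
Lu=-c_n\Delta u-u=Ku^p,\qquad u>0.
\end{equation}
This equation is solvable for $K<0$, and $\int K<0$ is always necessary \cite{KW}. The case $K\leq0$ is understood \cite{Ou,Ra}. For sign changing $K$ with small positive part a solution exists \cite{AB,MZ1,Ra}, and under further assumptions a second one of positive total curvature \cite{MZ1,PR}.

With $r(u)=\int uLu$ and $k(u)=\int Ku^q$, Mayer and Zhu \cite{MZ1,MZ2} study
$$
J=\frac{-k}{(-r)^{\frac n{n-2}}}\quad\text{on}\quad X=\{0<u\in C^\infty(M):\ \|u\|_q=1,\ r<0,\ k<0\}.
$$
Its critical points are, up to scaling, the solutions of negative total curvature. The \emph{exit set} is
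$$
E=\{0<u\in C^\infty(M):\ \|u\|_q=1,\ r<0,\ k=0\}.
$$

\begin{thm}[\cite{MZ2}]\label{old}
Let $L$ be invertible, with positive first Dirichlet eigenvalue on $\{K\geq0\}$. Then $J$ has a global minimizer precisely when $E=\emptyset$, and $J$ has a critical point unless $E$ is contractible. For a certain double peak function $K_{dp}$ the set $E$ is disconnected.
\end{thm}

This leaves open how many solutions the topology of $E$ produces, of which type they are, and which topology can occur. These are the questions we address.

\medskip

\textbf{Hypotheses.} $K$ is smooth, changes sign and satisfies $\int K<0$, as in \cite{MZ1} and \cite[Lemma 3.6]{MZ2}. Neither spectral assumption of Theorem \ref{old} is made. A \emph{saddle point} is a critical point of positive Morse index.

\begin{thm}\label{main}
\begin{enumerate}
\item If $E$ is not contractible, then $J$ has a non degenerate local minimizer, and all its other critical points are saddle points.
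\item Let $3\leq n\leq5$ and let $E$ be neither empty nor contractible. Then $J$ has a saddle point. For each $j\geq0$ with $\tilde H_j(E)\neq0$ it has a saddle point $u$ with
$$\operatorname{ind}(u)\leq j+1\leq\operatorname{ind}(u)+\operatorname{null}(u).$$
If all critical points are non degenerate, at least $\dim\tilde H_j(E;\mathbb F)$ of them have index $j+1$, for any field $\mathbb F$.
\item The range of dimensions is optimal. For $n\geq6$, every $M$ and every $j\geq0$ there is $K$ with $\tilde H_j(E)\neq0$ for which $J$ has no saddle point.
\item Let $W$ be a finite wedge of spaces $\Sigma^{d_\nu}W_\nu$, where $d_\nu\geq0$ and $W_\nu$ is a connected finite complex of dimension at most $\frac{n+1}2$. On every $M$ there is $K$ with $E\simeq W$. In particular, for each $n\geq3$, every finitely presented group occurs as $\pi_1(E)$, and every finite sequence of finitely generated abelian groups occurs as $H_1(E),H_2(E),\dots$.
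\end{enumerate}
\end{thm}

The last two parts rest on a computation of $E$. Take disjoint charts centred at points $a_1,\dots,a_m$, in which $g_0$ is Euclidean up to $O(|x|^2)$, and radially non increasing cut-offs $\eta_i$, equal to $1$ near $a_i$. For $\alpha,h_i>0$ let
\begin{equation}\label{peaks}
K=-\alpha+\sum_{i=1}^m\frac{(\alpha+h_i)\eta_i}{1+\lambda_i^2\rho_i},\qquad \rho_i(0)=0,\quad x\cdot\nabla\rho_i\geq\frac{|x|^2}C,
\end{equation}
for instance with $\rho_i=|x|^2$. Let $S$ be the best constant in $c_n\int|\nabla v|^2\geq S\|v\|_q^2$ on $\R^n$. To a height $h>0$ we assign the \emph{weight}
$$
w(h)=\frac{S^{n/2}}{|M|}\Big(\frac\alpha h\Big)^{\frac{n-2}2},\qquad w_i=w(h_i).
$$
Weights are \emph{non resonant} if no sum of them, repetitions allowed, equals $1$. The function $K_{dp}$ has the form \eqref{peaks} with $m=2$ and $w_1=w_2=1$.\footnote{Its $\rho_i$ are powers of Green's functions, in general only $C^2$ at $a_i$. Our proofs need only $K\in C^2$, solutions then being understood in $C^2$.}

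\begin{thm}\label{multi}
Let $K$ be given by \eqref{peaks}, with all $\lambda_i$ sufficiently large.
\begin{enumerate}
\item For non resonant weights $E$ is homotopy equivalent to the simplicial complex $\{I\subset\{1,\dots,m\}:\sum_{i\in I}w_i<1\}$. If all weights equal $w\in(\frac1{\ell+1},\frac1\ell)$, this is a wedge of $\binom{m-1}\ell$ spheres $S^{\ell-1}$.
\item If all $w_i<1$, resonant or not, each component of $E$ contains the sum of a constant and one truncated bubble. If also $w_i+w_j\leq1$ for all $i\neq j$, then $E$ is connected.
\item $J$ has a non degenerate local minimizer. For $n\geq6$ it has no other critical point.
\end{enumerate}
\end{thm}

In \cite[Remark 4.3]{MZ2} it is conjectured that, for suitable $\alpha$, sums of $\ell\geq2$ bubbles at distinct peaks give different components of $E$. Theorem \ref{multi} shows that they do not. Pairs of bubbles join the existing components, and $\ell$ bubbles create homology in degree $\ell-1$. The solution for $K_{dp}$ is described in \cite{MZ2} as being of saddle point type. By the theorems above, $J$ does have a saddle point for $K_{dp}$ if $n\leq5$, and has none if $n\geq6$.

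\begin{remark}
\begin{enumerate}
\item The interpolation of densities $u^q$ and the flow $e^{tK}u$ are taken from \cite{MZ2}, and the substitution in \eqref{KW} from \cite{KW}. Continuation and uniqueness of stable solutions of indefinite problems go back to \cite{Ou,GL}. That a positive weak limit obstructs blow-up for $n\leq5$ is known for related equations \cite{Dr,DH}. Modelling sums of bubbles by barycentres is due to Bahri and Coron \cite{BC}; see \cite{CM} for weighted ones.
\item We do not determine the homotopy type for resonant weights, nor whether every finite complex occurs in one fixed dimension.
\end{enumerate}
\end{remark}

\section{Preliminaries}

\noindent\textbf{Notation.} Integrals on $M$ refer to $g_0$ unless stated otherwise. On $H=H^1(M)$ let $D(u)=c_n\int|\nabla u|^2$ and $\|u\|^2=D(u)+\int u^2$. Extend $r,k$ from positive functions by
$$
r(u)=D(u)-\int u|u|=\|u\|^2-2\int u_+^2,\qquad k(u)=\int Ku_+^q,
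$$
and put
$$
\Phi=\frac r2-\frac kq,\qquad N=\{r<0\},\qquad B=\{k>0\},\qquad A=N\cap B.
$$
For $u\in X$ the function $s\mapsto\Phi(su)$ has the non degenerate minimum $-\frac1nJ(u)^{\frac{2-n}2}$. Hence critical points of $J$ correspond to solutions with $\Phi=r/n<0$, and their index and nullity are those of $L-pKu^{p-1}$. A solution is \emph{stable}, or \emph{strictly stable}, if this operator is non negative, or positive. In terms of $g=g_u$ its quadratic form at $u\psi$ is
\begin{equation}\label{hess}
(p-1)\int\big((n-1)|\nabla\psi|_g^2-R_g\psi^2\big)d\mu_g .
\end{equation}
Taking $\psi=1$, we see that strictly stable solutions have $r<0$. For $\omega>0$ the conformal transformation law reads
\begin{equation}\label{KW}
R_{\omega^{-1}g}=R_g\omega+(n-1)\Delta_g\omega-\frac{(n-1)(n+2)}4\frac{|\nabla\omega|_g^2}\omega .
\end{equation}
If $g$ and $\omega^{-1}g$ both have curvature $K$, then $(-(n-1)\Delta_g-K)(1-\omega)\geq0$. So \emph{a strictly stable solution lies below every other solution}. Finally, for positive $u,\rho$ and $u_s=(u^q+s\rho)^{1/q}$,
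\begin{equation}\label{dens}
\partial_sr(u_s)=\frac2q\int R_{g_{u_s}}\rho,\qquad\partial_sk(u_s)=\int K\rho .
\end{equation}
For $\rho=1$ both are negative, the first by \eqref{KW} with $g=g_0$.

In the variable $u^q$ the set $E$ is open in an affine Fr\'echet space. So $E$, like the open subsets of $H$, has the homotopy type of a CW complex \cite{Pa}, and it suffices to construct homotopies on compact families.

\begin{lemma}\label{susp}
$N$ and $B$ are contractible and $E\simeq A$. If $E\neq\emptyset$, then $N\cup B$ is connected and $H_{j+1}(N\cup B)\cong\tilde H_j(E)$ for $j\geq0$.
\end{lemma}
\begin{proof}
Scaling $u_-$ to zero and running the heat flow for a short time shows that $N,B,A$ are weakly equivalent to their subsets of smooth positive functions. We work in these. Then $B$ is convex in $u^q$, and $((1-t)u^q+t)^{1/q}$ contracts $N$ by \eqref{dens}. Also by \eqref{dens}, $\{r<0\leq k\}$ retracts by deformation onto $E$. Its compact subsets are pushed into $A$ by $(1+s\chi)u$, with $s$ small and $0\leq\chi\not\equiv0$ supported in $\{K>0\}$. The last claim is the Mayer--Vietoris sequence.
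\end{proof}

\begin{lemma}\label{contr}
Suppose that $E$ is not contractible. Then for $t\geq0$ every stable solution for $K-t$ is strictly stable, and for some $C$
\begin{equation}\label{coer}
\|u\|^2\leq Cr(u)+C^2\int K_-^2u_+^2\qquad\text{for all }u\in H .
\end{equation}
\end{lemma}
\begin{proof}
If either claim fails, we construct a deformation $u_s$, $s\geq0$, of the smooth positive functions, along which $r$ does not increase, $k$ does not decrease, and $r\to-\infty$ uniformly on compact sets. It carries any null homotopy in $B$ into $A$. So $A$ is contractible, a contradiction.

Let $g=g_{\bar u}$ have curvature $K-t$ and be stable, but not strictly. Then $(n-1)\Delta_g\psi+R_g\psi=0$ for some non constant $\psi>0$. Put $\rho=\psi\bar u^q$, so that $\int K\rho=t\int\rho\geq0$. By \eqref{KW}, $\int R_{\omega^{-1}g}\rho\leq0$, with equality only for constant $\omega$. In particular $r(\rho^{1/q})<0$. Thus $u_s=(u^q+s\rho)^{1/q}$ has the required properties, by \eqref{dens} and since $s^{-2/q}r(u_s)\to r(\rho^{1/q})$.

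If \eqref{coer} fails, the positive part of a weak limit of normalized counterexamples is a function $v\neq0$ with $K_-v=0$ and $r(v)\leq0$. So $L+jK_-^2$ has non positive first eigenvalue for every $j$. Its positive normalized eigenfunctions subconverge weakly to some $0\leq\varphi\neq0$ with $K_-\varphi=0$, $L\varphi\leq0$ and $r(\varphi)\leq0$. Now $u_s=u+s\varphi$ works, because $\langle L\varphi,u\rangle\leq-\min u\int\varphi<0$.
\end{proof}

The next lemma is proved in the appendix. A \emph{bubble of height $\kappa>0$} is a positive solution of $-c_n\Delta U=\kappa U^p$ on $\R^n$. By \cite{CGS} it is a multiple of $(1+|y|^2)^{\frac{2-n}2}$, up to translation and dilation.

\begin{lemma}\label{blow}
Let $u_j\geq c_0>0$ be bounded in $H$ and solve
$$-c_n\Delta u_j=V_ju_j+K_ju_j^{p_j},$$
with $0\leq V_j\leq C$, $\|K_j\|_{C^2}\leq C$ and $p\geq p_j\to p$. If $\max u_j\to\infty$, then the rescalings at the maxima subconverge to a bubble, and $n\geq6$.
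\end{lemma}

\section{Saddle Points from the Exit Set}

Throughout this section $E$ is not contractible.

\begin{proof}[\textbf{Proof of Theorem \ref{main}, part (i)}]
Consider the set of $t\geq0$ for which $K-t$ has a strictly stable solution $u$. It is open, and contains all $t>\max K$ by \cite{KW} and \eqref{hess}. We show that it is closed.

Let $t$ stay bounded. The maximum principle gives $u\geq c_0>0$. Testing with $(K-t)u$ gives $\int K_-^2u^q\leq\int(K-t)^2u^q\leq C\|u\|^2$. Since $r(u)<0$, \eqref{coer} and H\"older's inequality bound $\|u\|$. A bubble $U$ is unstable in the direction $U$, so Lemma \ref{blow} bounds $\max u$. Limits are therefore stable solutions, and strictly stable by Lemma \ref{contr}.

Hence $K$ has a strictly stable solution $u_0$. Any other stable solution is strictly stable as well, so it lies both above and below $u_0$.
\end{proof}

\begin{lemma}\label{low}
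For large $\Lambda$ the set $B_\Lambda=\{\Phi<-\Lambda\}\cup B$ is contractible.
\end{lemma}
\begin{proof}
If $\Phi(u)\leq-\Lambda$ and $k(u)\leq0$, then $r(u)<0$ and $\|u\|^2\geq2\Lambda$, and \eqref{coer} gives $\int K^2u_+^q\geq c\|u\|^q$. Along the flow $e^{tK}u$ we have
$$
\partial_tk=q\int K^2u_+^q,\qquad\partial_t\Phi\leq C\|u\|^2-\int K^2u_+^q .
$$
So for large $\Lambda$ the flow preserves $B$ and $B_\Lambda$, and moves $B_\Lambda$ into $B$, in bounded time on compact sets.
\end{proof}

We need a subcritical approximation whose sublevels can be mapped back into those of $\Phi$. For small $\tau>0$ let $\theta=1-\tau$. Choose a positive $C^1$ function $\gamma_\tau$ with $\gamma_\tau(s)=\theta s^{2\theta-1}$ for $s\geq\tau$, $\gamma_\tau(s)=|s|$ for $s\leq-\tau$, and $|s|/2\leq\gamma_\tau\leq2\tau$ in between. Set
$$
\Phi_\tau(u)=\frac{D(u)}2-\int\!\!\int_0^u\gamma_\tau(s)\,ds-\frac1q\int Ku_+^{\theta q}.
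$$
Let $f_\tau(s)=s$ for $s\leq1$ and $f_\tau(s)=s^\theta$ for $s\geq1$. Then $\Phi_\tau\in C^2(H)$. As $\tau\to0$, $\Phi_\tau\to\Phi$ and $f_\tau(u)\to u$ uniformly on compact subsets of $H$. Since $|f_\tau'|\leq1$,
\begin{equation}\label{comp}
\Phi(f_\tau(u))\leq\Phi_\tau(u)+o(1)\quad\text{uniformly on all of }H.
\end{equation}

\begin{lemma}\label{PS}
For small $\tau$, $\Phi_\tau$ satisfies the Palais--Smale condition on $\{\Phi_\tau\leq0\}$. If $n\leq5$, its critical points in this set subconverge in $C^2$ to solutions of \eqref{eq} as $\tau\to0$.
\end{lemma}
\begin{proof}
Let $\Phi_\tau(u)\leq0$ and $\|\Phi_\tau'(u)\|\leq1$. Evaluating $\Phi_\tau(u)-\frac1{\theta q}\Phi_\tau'(u)u$ and $\Phi_\tau'(u)(Ku)$ gives
$$
r(u)\leq C(\tau\|u\|^2+\|u\|+1),\qquad\int K^2u_+^{\theta q}\leq C(\|u\|^2+1).
$$
By \eqref{coer}, $\|u\|\leq C$ uniformly in $\tau$. The first claim follows, as the growth is subcritical. At the minimum of a critical point, $\gamma_\tau(u)+\theta Ku_+^{\theta q-1}\leq0$. Hence $u\geq c_0>\tau$, and Lemma \ref{blow} applies with $V=\theta u^{-2\tau}$.
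\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}, part (ii)}]
The set of $s>0$ with $\Phi(su)<0$ is an interval, and it is non empty exactly for $u\in N\cup B$. By a partition of unity, compact families in $N\cup B$ can thus be rescaled into $\{\Phi<0\}$.

Take finitely many non zero classes in $H_{j+1}(N\cup B)\cong\tilde H_j(E)$ and represent them by cycles in $\{\Phi<-3\delta\}$, for some $\delta>0$. For small $\tau$ choose a regular value $b\in(-2\delta,-\delta)$ of $\Phi_\tau$. This is possible by Sard's theorem, since the Lyapunov--Schmidt reduction at a positive solution is smooth. Let $a<b$ be a regular value below $-\Lambda-1$. By \eqref{comp} and Lemma \ref{low}, $f_\tau$ induces
$$
H_{j+1}(\{\Phi_\tau\leq b\},\{\Phi_\tau\leq a\})\longrightarrow H_{j+1}(N\cup B,B_\Lambda)=H_{j+1}(N\cup B).
$$
The image contains the given classes, because $f_\tau$ is close to the identity on their cycles.

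We now use Morse theory for $C^2$ functionals with the Palais--Smale condition and Fredholm Hessians \cite{Ch,MP}. If the left hand group is non zero, there is a critical point in $\{a<\Phi_\tau<b\}$ with $\operatorname{ind}\leq j+1\leq\operatorname{ind}+\operatorname{null}$. If all critical points there are non degenerate, the number of those of index $j+1$ is at least the dimension of this group over $\mathbb F$.

By Lemma \ref{PS} these points subconverge to solutions with $\Phi\leq-\delta$. The index inequalities persist in the limit. If the limits are non degenerate, then so are the nearby critical points, with the same index, and only one lies near each limit. This gives the count. For $j\geq0$ none of the limits is $u_0$, whose index and nullity vanish. So they are saddle points by (i).

It remains to find a saddle point without assuming $\tilde H_*(E)\neq0$. As $r(u)\leq\langle Lu,u\rangle$ only holds for $u\geq0$, note first that $\Phi(u)\geq\Phi(u_+)+\frac12\|u_-\|^2$. Strict stability then gives $\Phi\geq\Phi(u_0)+c$ on a small sphere around $u_0$ in $H$. Since $N\cup B$ is connected and $\Phi\to-\infty$ on rays in $B$, a path in $\{\Phi<0\}$ joins $u_0$ to a distant point of lower energy. By \eqref{comp} the corresponding mountain pass level of $\Phi_\tau$ lies in $[\Phi(u_0)+c/2,-\delta]$, for some $\delta>0$. Lemma \ref{PS} yields a solution $u\neq u_0$ with $\Phi(u)<0$.
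\end{proof}

\section{Exit Sets of Prescribed Topology}

We enlarge the class \eqref{peaks}. In a further chart $\R^n\subset M$, disjoint from the others, let $Z$ be a finite, possibly empty subcomplex of the $(n-1)$-skeleton of the unit cube lattice. Let $h:Z\to(0,\infty)$ be constant on open cells and not decrease on passing to a face. Put $h=-\alpha$ off $Z$.

Fix an even cut-off $\chi\in C_c^\infty((-1,1),[0,1])$, equal to $1$ near $0$, with $t\chi'(t)<0$ where $0<\chi<1$. For $x\in\R^n$ let $z$ be a nearest lattice point and $s_l=\chi(\lambda_0(x_l-z_l))$. Let $x^I$ arise from $x$ by replacing $x_l$ with $z_l$ for $l\in I$. In this chart redefine
\begin{equation}\label{ridge}
K(x)=\sum_{I\subset\{1,\dots,n\}}h(x^I)\prod_{l\in I}s_l\prod_{l\notin I}(1-s_l).
\end{equation}
This function is smooth, non decreasing in each $s_l$, at least $h$, and equal to $-\alpha$ away from $Z$.

The \emph{heights} are the $h_i=h(a_i)$ and the values of $h$ on $Z$. We write $w(x)=w(h(x))$ and $\lambda=\min\lambda_i$. In the join of $Z$ with the simplex spanned by the $a_i$ consider the subcomplex
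$$
P=\Big\{\sum_{i=0}^mt_ix_i:\ x_0\in Z,\ x_i=a_i\text{ for }i\geq1,\ \sum_{t_i>0}w(x_i)<1\Big\}.
$$

\begin{proposition}\label{type}
There is $\varepsilon_0=\varepsilon_0(n)\in(0,\frac12)$ with the following property. If the weights are non resonant and $w>1-\varepsilon_0$ on $Z$, then $E\simeq P$ for large $\lambda$.
\end{proposition}

We first push $A$ away from its boundary, by an amount independent of $\lambda$. After that, deformations with small errors can be afforded. Put
$$\beta=\alpha^{-\frac{n-2}4},\qquad e=|M|\beta^2 .$$
A bubble of height $\kappa$ then has $D=ew(\kappa)$. Note that $K\geq-\alpha$ is uniformly bounded and $K\to-\alpha$ almost everywhere. All sequences below have $\lambda\to\infty$, and we pass to subsequences freely.

\begin{lemma}\label{K}
\begin{enumerate}
\item There is a fixed vector field $Y$ with $YK\geq0$ and $YK,Y^2K$ uniformly bounded. If $K(x_j)\to\kappa>0$ and $YK(x_j)\to0$, then $\kappa$ is a height.
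\item If $\mu_j\to0$, then $K(x_j+\mu_jy)$ subconverges almost everywhere to a $C^1$ function $K_\infty$ with $-C\leq(y-y_0)\cdot\nabla K_\infty\leq0$ for some $y_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $Y=-x$ on $\operatorname{supp}\eta_i$ and $Y=-\sum_l\sin(2\pi x_l)\partial_l$ near $Z$. The sign and the bounds follow by differentiation. Near $a_i$,
\begin{equation}\label{YK}
YK\geq\lambda_i^2|x|^2/C\quad\text{on }\{K>0\},
\end{equation}
which forces $\kappa=h_i$. Near $Z$, \eqref{ridge} is one of finitely many multi-affine functions $G(s)$ with $\partial_lG\geq0$. In the limit $\partial_lG=0$ whenever $0<s_l<1$. A non negative multi-affine function that vanishes inside a face of $[0,1]^n$ vanishes on that face. So $G$ is constant on the face containing $s$, and $\kappa$ is a value of $h$.

(ii) Let $\lambda_i$ belong to the chart concerned. If $\lambda_i\mu_j$ tends to $0$ or $\infty$, the limit is constant. Otherwise it is constant or a rescaled copy of the profile in \eqref{peaks} or \eqref{ridge}. In the latter, the coordinates with $\lambda_0|x_{j,l}-z_l|\to\infty$ drop out.
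\end{proof}

Let $A_\delta=\{r<-\delta\|u\|^2,\ k>\delta\|u\|^q\}$.

\begin{lemma}\label{gain}
There is $\delta_0>0$ such that the following holds for large $\lambda$.
\begin{enumerate}
\item For non resonant weights $A$ can be deformed within itself into $A_{\delta_0}$.
\item If $Z=\emptyset$ and all $w_i<1$, every component of $A$ meets $A_{\delta_0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi_t$ be the flow of $Y$ and $u^t=(u\circ\phi_{-t})(\operatorname{Jac}\phi_{-t})^{1/q}$, so that $k(u^t)=\int(K\circ\phi_t)u_+^q$. Regard $r(u^t)$ and $k(u^t)$ as functions on $H\times\R$. By Lemma \ref{K} their differentials $dr,dk$ are bounded and uniformly continuous on bounded sets, uniformly in $\lambda$.

Call $u\in A$ with $\|u\|=1$ \emph{$\gamma$-movable} if some $\xi\in H\times\R$, $|\xi|\leq1$, satisfies at $(u,0)$
$$
dr(\xi)<-\gamma\ \text{ if }r(u)\geq-\gamma,\qquad dk(\xi)>\gamma\ \text{ if }k(u)\leq\gamma .
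$$
Moving along $\xi$ for a time depending only on $\gamma$, we stay in $A$ and arrive in some $A_{\delta(\gamma)}$. The conditions are open in $u$ and convex in $\xi$. So a partition of unity gives (i), provided all $u$ are $\gamma$-movable for a fixed $\gamma$.

Suppose that $u_j$ is not $\gamma_j$-movable, with $\gamma_j\to0$. Then
$$s_j\,dr-(1-s_j)\,dk\to0$$
for some $s_j\in[0,1]$, where $s_j=0$ if $r<-\gamma_j$ and $s_j=1$ if $k>\gamma_j$. The weak limit $u$ has $\int u_+^2\geq\frac12$. Testing with $1$ gives $2s\int|u|=(1-s)q\alpha\int u_+^p$ for $s=\lim s_j$. Hence $0<s<1$ and $r,k\to0$. After multiplying $u_j$ by a positive constant,
$$
\Phi'(u_j)\to0,\qquad r(u_j)\to0,\qquad\partial_t|_{t=0}\Phi(u_j^t)\to0 .
$$
The weak limit now solves $-c_n\Delta u=|u|-\alpha u_+^p$, so it is $\beta$ by the maximum principle. Thus $v_j=u_j-\beta$ satisfies $-c_n\Delta v_j=K(v_j)_+^p+o(1)$ in $H^{-1}$.

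We extract bubbles as in \cite{St}. Unless $v_j\to0$, the refined Sobolev inequality \cite{Ge} gives a rescaling with weak limit $V\neq0$. It solves $-c_n\Delta V=K_\infty V_+^p$, so $V>0$. By Pohozaev's identity, $\int(y-y_0)\cdot\nabla K_\infty V^q=0$. By Lemma \ref{K}(ii), $K_\infty$ is constant and $V$ is a bubble. Subtracting it preserves the approximate equation and lowers $D$ by a fixed amount. After finitely many steps,
$$
u_j=\beta+\sum_lU_j^l+o(1)\ \text{ in }H,\qquad 0=\lim r(u_j)=e\Big(\sum_lw(\kappa_l)-1\Big),
$$
with asymptotically orthogonal concentrating bubbles of heights $\kappa_l$.

The derivative $\partial_t|_{t=0}r(u^t)$ is the integral of a trace free form in $\nabla u$, plus terms of order zero that vanish for constant $u$. Bubbles are radial, so it tends to $0$ along $u_j$. Hence $\int(YK)(u_j)_+^q\to0$, and each $\kappa_l$ is one of the given heights by Lemma \ref{K}(i). This is a resonance, and (i) follows.

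If (ii) fails, choose $u_j\geq0$ in components that miss $A_{1/j}$. These are not $\gamma_j$-movable for some $\gamma_j\to0$, so they decompose as above. There are at least two bubbles, of weights $w',w''$ say. Let
$$\xi_j=\pm(U_j^1/w'-U_j^2/w'')+o(1)\beta,$$
with the sign and the last term chosen so that $r'(u_j)\xi_j=0\leq k'(u_j)\xi_j$. Put $Q=1/w'+1/w''$ and fix $\frac12<\sigma<\frac p2$. Along $u_j+t\xi_j+\sigma Qt^2\beta$, $t\geq0$, Taylor's formula and $\|\xi_j\|_2\to0$ give
$$
r\leq r(u_j)+eQt^2(1-2\sigma+o(1)),\qquad k\geq k(u_j)+qeQt^2\big(\tfrac p2-\sigma+o(1)\big),
$$
where $o(1)\to0$ as $t+1/j\to0$. So this path leads within $A$ to a fixed $A_\delta$, a contradiction.
\end{proof}

From now on $\delta$ is small compared with $\delta_0$. By $o(1)$ we mean a quantity that tends to zero uniformly as $\lambda\to\infty$, for fixed $\delta$. Functions $v\geq0$ are called \emph{thin} if $C^{-1}\leq D(v)\leq C$ and $\|v\|_2=o(1)$. Put
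$$
F(v)=\frac{D(v)^{n/2}}{e\,k(v)^{\frac{n-2}2}}\qquad\text{for }k(v)>0 .
$$
For disjoint supports H\"older's inequality gives
\begin{equation}\label{sub}
F\Big(\sum v_i\Big)\leq\sum F(v_i).
\end{equation}
If $v\geq0$, $\|v\|_2=o(1)$, and both $D(v)$ and the constant $b\geq0$ are bounded, then
\begin{equation}\label{bv}
r(b+v)=D(v)-|M|b^2+o(1),\qquad k(b+v)=k(v)-\alpha|M|b^q+o(1).
\end{equation}
The $b$ for which the main terms are negative and positive respectively form an interval. It is non empty exactly when $F(v)<1$. Let $b(v)$ be its midpoint. Then $b(v)+v\in A$ for large $\lambda$, if $v$ is thin and $F(v)$ stays below a constant less than $1$.

Fix $0\leq U\in C_c^\infty(\R^n)$, so close to the standard bubble that $D/\|\cdot\|_q^2\leq S+\delta$ on the segment between them. For $x\in Z\cup\{a_i\}$ define the truncated bubble
$$U_x(y)=\mu^{\frac{2-n}2}U\big(g_0(x)^{1/2}(y-x)/\mu\big).$$
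Here $\mu=o(1)$ is so small that $F(U_x)\leq w(x)+O(\delta)$ at this and all smaller scales.

\begin{lemma}\label{piece}
Let $v$ be thin with $F(v)\leq1+\varepsilon_0$, and supported either within distance $\delta$ of $a_i$ or in a fixed compact part of the chart of $Z$. There is a point $x(v)$, equal to $a_i$ or in $Z$ respectively, which depends continuously on $v$ and has the following properties.
\begin{enumerate}
\item $w(x(v))\leq F(v)+o(1)$.
\item Compact families of such $v$ can be deformed to $U_{x(v)}$ through thin functions in the same chart with $F\leq F(v)+O(\delta)$.
\item If $v$ is supported within distance $\delta/10$ of $x\in Z$, then $x(v)$ lies in the smallest closed cell containing $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Normalize $\|v\|_q=1$. We use Aubin's inequality \cite{Au} in the form $D(f)\geq S\|f\|_q^2-o(1)$ for $f$ bounded in $H$ with $\|f\|_2=o(1)$.

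\emph{Localization near $Z$.} Let $\bar h=\max_Zh$. From $w(\bar h)>1-\varepsilon_0$ we get $(D(v)/S)^{n/2}\leq\frac{1+\varepsilon_0}{1-\varepsilon_0}$, and $D(v)\leq2S$, $k(v)\geq\bar h/2$ for small $\varepsilon_0$. By \cite{Li}, limits of $v^qd\mu_{g_0}$ are atomic, with masses satisfying $S\sum\nu_l^{2/q}\leq\lim D(v)$. Hence $\max\nu_l\geq1-2\varepsilon_0$.

So for large $\lambda$ some cube of radius $\delta/10$ carries mass greater than $1-3\varepsilon_0$, and any two such cubes meet. Averaging their centres with a partition of unity gives a continuous $y(v)$. The cube of radius $\delta/2$ about $y(v)$ has mass greater than $1-3\varepsilon_0$. Let $\zeta$ be a cut-off that vanishes on this cube and equals $1$ outside the concentric cube of radius $\delta$. For $v_t=(1-t\zeta^2)v$,
$$
D(v_t)\leq D(v)-tS\|\zeta v\|_q^2+o(1),\qquad k(v_t)\geq k(v)-tq\bar h(3\varepsilon_0)^{2/n}\|\zeta v\|_q^2 .
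$$
If $4q(3\varepsilon_0)^{2/n}\leq1$, this implies $F(v_t)\leq F(v)+o(1)$ for $0\leq t\leq1$.

Let $\Pi:\R\to\R$ be continuous and non decreasing, move points by at most $2\delta$, and collapse $[l-2\delta,l+2\delta]$ to $l$ for all $l\in\mathbb Z$. Define $x=x(v)$ by applying $\Pi$ to each coordinate of $y(v)$. Then (iii) holds. Let $y\in\operatorname{supp}v_1$. The point $x$ lies in the closed cell of $y$, and $x_l$ is the integer nearest to $y_l$ whenever $s_l(y)>0$. By \eqref{ridge},
\begin{equation}\label{star}
K(y)\leq h(x),\qquad K(y)\leq K(x+\mu(y-x))\quad\text{for }0\leq\mu\leq1 .
\end{equation}
As $k(v_1)>0$, it follows that $x\in Z$. Near a peak, \eqref{star} holds with $x=a_i$ and $v_1=v$. In both cases (i) follows from Aubin's inequality.

\emph{Concentration.} Shrink $v_1$ towards $x$ by the dilations that preserve the Euclidean Dirichlet integral. The metric is constant up to $O(\delta)$ on the region involved. So by \eqref{star}, $F$ grows by at most $O(\delta)$. As the scale tends to $0$, $F$ tends to a constant multiple of the $\frac n2$-th power of the Euclidean Sobolev quotient of the profile.

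It remains to deform a compact family of non negative profiles to $U$, raising that quotient by at most $O(\delta)$. Such a deformation can be cut off at a large radius and inserted at a sufficiently small scale.

Transfer the profiles to the unit sphere of $H^1(S^n)$, normed by the conformal Laplacian, and use the probability measure on $S^n$. Then $\|\cdot\|_{q-\tau}\leq\|\cdot\|_q$, and on the given family the two norms are arbitrarily close for small $\tau$. Run the positive gradient flow of $\int v_+^{q-\tau}$ on this unit sphere. The Palais--Smale condition holds at positive levels. The only critical point there is constant, since positive solutions of the subcritical Yamabe equation on the round sphere are constant \cite{BV,GS}. So the flow converges to that constant, uniformly on the family by Dini's theorem. Take positive parts and finish linearly.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{type}}]
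By \eqref{sub} we may define
$$\iota:P\to A,\qquad\iota\Big(\sum t_ix_i\Big)=b(v)+v,\quad v=\sum t_iU_{x_i}.$$
We construct a homotopy inverse $\pi$. It suffices to consider $u\in A$ with $u\geq0$ and $\|u\|=1$. In homotopies of compact families we may take $u$ smooth and positive.

\emph{Step 1: separating the background.} Let $T\to\infty$ so slowly that $T^q\int(K+\alpha)=o(1)$. Write $u=u'+v'$ with $u'=\min(u,T)$. Then $\|v'\|_2=o(1)$. Let $b^q$ be the mean of $u'^q$, and
$$u_t=u'_t+v',\qquad u_t'=((1-t)u'^q+tb^q)^{1/q}.$$
We have $|\nabla u_t|\leq|\nabla u|$, and $\int u_t'^2\geq\int u'^2$ by concavity. Since $\int u_t'^q$ is constant and $u_t'\leq u'$ on $\{v'>0\}$, also $\int u_t^q\leq\int u^q$. Finally $\int(K+\alpha)u_t^q=\int(K+\alpha)v'^q+o(1)$. Hence
$$r(u_t)\leq r(u)+o(1),\qquad k(u_t)\geq k(u)-o(1).$$
Take cut-offs $\chi_0,\dots,\chi_m$, independent of $\lambda$, equal to $1$ near $Z,a_1,\dots,a_m$ and supported as in Lemma \ref{piece}. Move $v'$ linearly to $v=\sum v_i$, where $v_i=\chi_iv'$. Both estimates persist, because $K<0$ wherever $v'$ is changed.

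By \eqref{bv} and $|M|b^2\geq\frac12-o(1)$, the function $v$ is thin and $F(v)\leq1+o(1)$. If $u\in A_{\delta_0}$, then $F(v)\leq1-\delta_1$ with $\delta_1>0$ independent of $\delta$ and $\lambda$. In this case $u$ has been deformed within $A$ to $b+v$, and we continue linearly to $b(v)+v$.

\emph{Step 2: selecting pieces.} Let $\sigma_i=k(v_i)/D(v_i)$, with $\sigma_i=0$ if $v_i=0$. These ratios are continuous, as $|k(v_i)|\leq CD(v_i)^{q/2}$. Put $\sigma=\max\sigma_i\geq k(v)/D(v)\geq c$ and
$$\vartheta_i=\delta^{-1}(\sigma_i/\sigma-1+\delta)_+\in[0,1].$$
The pieces with $\sigma_i\geq(1-\delta)\sigma$ are thin. Since $eF(v_i)=D(v_i)\sigma_i^{\frac{2-n}2}$,
\begin{equation}\label{sel}
\sum_{\sigma_i\geq(1-\delta)\sigma}F(v_i)\leq(1-\delta)^{\frac{2-n}2}F(v).
\end{equation}
By Lemma \ref{piece}(i) the weights of the corresponding points $x(v_i)$ sum to at most $1+O(\delta)$. By non resonance the sum is less than $1$. Thus
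$$\pi(u)=\sum_i\frac{\vartheta_i}{\sum_l\vartheta_l}\,x(v_i)$$
defines a continuous map $A\to P$.

For $u=\iota(\sum t_ix_i)$, normalized, $v_i$ is supported in $\operatorname{supp}(t_iU_{x_i})$. By Lemma \ref{piece}(iii), $\pi\iota$ maps each closed cell of $P$ into itself. Hence $\pi\iota\simeq\mathrm{id}$.

\emph{Step 3: deforming into $\iota(P)$.} Let $u\in A_{\delta_0}$. Put $\theta_i=1-t+t\vartheta_i$ and $f_i=-\partial_t\log\theta_i$. With respect to the probabilities proportional to $\theta_i^2D(v_i)$,
$$
\partial_t\log F\Big(\sum\theta_iv_i\Big)=n\,\frac{\operatorname{Cov}(f_i,\theta_i^{q-2}\sigma_i)}{\operatorname{Mean}(\theta_i^{q-2}\sigma_i)}\leq0 .
$$
Indeed $f_i>f_l$ implies $\theta_i^{q-2}\sigma_i<\theta_l^{q-2}\sigma_l$, and the mean stays positive while $F$ is bounded. So $v$ deforms to $\sum\vartheta_iv_i$ without increasing $F$.

On a compact family, now apply Lemma \ref{piece}(ii) to each $v_i$, on the closed set where $\sigma_i\geq(1-\delta)\sigma$. By \eqref{sub} and \eqref{sel}, $F\leq1-\delta_1+O(\delta)$ throughout. Adding $b(\cdot)$ gives a homotopy in $A$ that ends at a multiple of $\iota\pi(u)$. On $A_{\delta_0}$ non resonance has not been used.

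By Lemma \ref{gain}(i), every compact family in $A$ is therefore homotopic to one that factors through $\iota$. Together with $\pi\iota\simeq\mathrm{id}$ this gives $\iota\pi\simeq\mathrm{id}$ on compact sets. So $E\simeq A\simeq P$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{multi}, parts (i) and (ii)}]
Part (i) is Proposition \ref{type} with $Z=\emptyset$. For equal weights $P$ is the $(\ell-1)$-skeleton of an $(m-1)$-simplex.

For (ii), Lemma \ref{gain}(ii) and Step 3 show that each component of $A$ contains some $\iota(a_i)=b+U_{a_i}$. Raising $b$ until $k=0$ lowers $r$ and leads, after normalization, to $E$.

Let $w_i+w_j\leq1$, and keep $\lambda$ fixed. As the scale of the bubbles tends to $0$, \eqref{bv} holds exactly in the limit, with $\alpha$ replaced by $-|M|^{-1}\int K<\alpha$. This lowers all weights strictly. Hence, for $U$ close enough to the standard bubble and a small enough scale, \eqref{sub} places the whole edge from $a_i$ to $a_j$ in $A$. Its ends are joined to $\iota(a_i)$ and $\iota(a_j)$ by changing profile and scale. So $A$ is connected.
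\end{proof}

Part (iii) of Theorem \ref{multi} is proved in the appendix. With $\ell=j+1$ and $m=j+2$ it gives Theorem \ref{main}(iii).

\begin{proof}[\textbf{Proof of Theorem \ref{main}, part (iv)}]
We first write $W_\nu\simeq Z_\nu/Z_\nu'$ for a pair of lattice complexes of dimension less than $n$. Let $d=\lfloor\frac{n+1}2\rfloor$. Embed the $(d-1)$-skeleton of $W_\nu$ in $\R^n$, with a smooth regular neighbourhood $\Omega$. By general position the attaching maps of the $d$-cells are homotopic to disjoint embedded spheres in $\Omega$. Join these by arcs in the pattern of a tree, and let $\Omega'\subset\Omega$ be a smooth regular neighbourhood of the result. If there are no $d$-cells, let $\Omega'$ be a ball. Then $\Omega/\Omega'\simeq W_\nu$.

For a smooth compact domain $\{f\leq0\}$, the union of the cubes of a fine lattice that meet it retracts onto it by deformation. To see this, flow along $-\sum\psi(\partial_lf)\partial_l$, where $\psi$ is odd, non decreasing, and zero exactly on a small interval around $0$. The flow decreases $f$. From any cube it only enters translates of that cube in directions in which $f$ decreases, so it preserves the union. We thus replace $\Omega,\Omega'$ by lattice complexes $Z_\nu,Z_\nu'$.

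Collapse the $n$-cubes of $Z_\nu'$ through free faces. As $d-1\leq n-2$, the complement of $Z_\nu'$ is connected by Alexander duality. A generic path in this complement from an $n$-cube of $Z_\nu$ to infinity crosses a free face outside $Z_\nu'$. So all $n$-cubes of $Z_\nu$ can be collapsed as well. After scaling and translating, let $Z$ be the disjoint union of the $Z_\nu$.

Take $\alpha=1$, $m>\max d_\nu$, a small irrational $\varepsilon$, and peaks of weights $w_i=2^i\varepsilon$. Choose $I_\nu\subset\{2,\dots,m\}$ with $|I_\nu|=d_\nu$, and set
$$
w=1-\sum_{I_\nu}w_i-\varepsilon\ \text{ on }Z_\nu\setminus Z_\nu',\qquad w=1-\sum_{I_\nu}w_i-3\varepsilon\ \text{ on }Z_\nu' .
$$
A sum of weights is a multiple of $\varepsilon$, or differs from $1$ by an odd multiple of $\varepsilon$, or exceeds $1$. So Proposition \ref{type} applies.

The closed star of $a_1$ in $P$ is a cone. Its complement consists of the open cells that avoid $a_1$ and have total weight in $(1-2\varepsilon,1)$. The subset sums of $w_2,\dots,w_m$ are distinct multiples of $4\varepsilon$. Hence these cells are exactly those with $x_0\in Z_\nu\setminus Z_\nu'$ and set of peaks $I_\nu$, for some $\nu$. Collapsing the star gives
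$$E\simeq P\simeq\bigvee_\nu\Sigma^{d_\nu}(Z_\nu/Z_\nu')\simeq W.$$
The final assertions follow by taking for $W$ a presentation complex or a wedge of Moore spaces.
\end{proof}

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{blow}}]
Let $m_j=u_j(x_j)=\max u_j$, $\mu=m_j^{(1-p_j)/2}$ and $v(y)=u_j(\exp_{x_j}\mu y)/m_j\leq1$. As $p_j\leq p$, the functions $v$ are bounded in $L^q$. They subconverge in $C^1_{loc}$ to a solution $U\in L^q$ of $-c_n\Delta U=\kappa U^p$ with $U(0)=\max U=1$. The maximum principle forces $\kappa>0$. So $U$ is a bubble, and $U\sim\gamma|y|^{2-n}$ at infinity.

Let $R$ be the first radius at which $v=2U$ somewhere. Since $v\geq c_0/m_j$, it exists and $R^{n-2}\leq Cm_j$. Thus
\begin{equation}\label{R}
R\to\infty,\qquad\mu\leq R^{-2+o(1)} .
\end{equation}
The functions $\hat v(z)=R^{n-2}v(Rz)$ are superharmonic on any fixed ball, for metrics that tend smoothly to the flat one. On $B_1$ they are at most $C|z|^{2-n}$. By the weak Harnack inequality they are bounded in $L^s_{loc}$ for some $s>1$. By dominated convergence their Laplacians tend on $B_1$ to that of $\gamma|z|^{2-n}$. So the weak limit is $\gamma|z|^{2-n}+G$, with $G$ superharmonic on $\R^n$ and harmonic on $B_1$. The minimum principle gives $G\geq0$.

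We claim that $G(0)>0$. Otherwise $G\equiv0$, and the Laplacians tend to zero as measures off the origin. Since $v\leq1$,
$$
\int_{\frac R2<|y|<2R}v^{\frac n2(p_j-1)}\leq\int_{\frac R2<|y|<2R}v^{p_j}\to0 .
$$
So on $\{\frac12<|z|<2\}$ the function $\hat v$ solves a linear equation whose potential tends to $0$ in $L^{n/2}$. By Moser iteration it is locally bounded in every $L^s$. Moreover $|\Delta\hat v|\leq C\mu^2R^2\hat v+CR^{-2+o(1)}\hat v^{p_j}$. Hence $\hat v\to\gamma$ uniformly on $\{|z|=1\}$, against the choice of $R$.

Assume now $n\leq5$. On $B_{R/2}$ we have $v+(1+|y|)|\nabla v|\leq C(1+|y|)^{2-n}$. Write the equation in divergence form. Its leading coefficients are Euclidean up to $O(\mu^2|y|^2)$, with gradient $O(\mu^2|y|)$. The coefficient $\tilde K$ of $v^{p_j}$ satisfies $\nabla\tilde K=\mu\nabla K_j(x_j)+O(\mu^2|y|)$. In the Pohozaev identities on $B_{R/2}$ these errors and the term $V_j$ contribute at most
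$$
C\mu^2\int_{B_R}(1+|y|)^{4-2n}dy=o(R^{2-n}),
$$
by \eqref{R} and $n\leq5$. Testing with $\partial_lv$ therefore gives $\mu\nabla K_j(x_j)=o(R^{2-n})$. Testing with $y\cdot\nabla v+\frac{n-2}2v$ then gives
\begin{multline*}
c_n\int_{\partial B_{R/2}}\Big(\frac{n-2}2v\,\partial_\nu v+|y|(\partial_\nu v)^2-\frac{|y|}2|\nabla v|^2\Big)\\
=\Big(\frac n{p_j+1}-\frac{n-2}2\Big)\int_{B_{R/2}}\tilde Kv^{p_j+1}+o(R^{2-n})\geq o(R^{2-n}).
\end{multline*}
After multiplication by $R^{n-2}$ the left hand side tends to $-\frac{c_n}2(n-2)^2|S^{n-1}|\gamma G(0)<0$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{multi}, part (iii)}]
We have $K\to-\alpha$ in every $L^s$, $s<\infty$. The limit equation has the solution $\beta$, with linearization $-c_n\Delta+p-1$. The implicit function theorem in $W^{2,s}$ gives a solution $u_0\to\beta$. The operators $\mathcal L=L-pKu_0^{p-1}$ have bounded potentials and are uniformly coercive. So $u_0$ is strictly stable.

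Let $n\geq6$ and let $u$ be any solution with $r(u)<0$. All constants below are independent of $u$ and the $\lambda_i$. From $r<0$ we get $\|u\|_q\leq C\|u\|\leq C\|u\|_2$. So half of $\int u^2$ lies outside a fixed small neighbourhood of the peaks. Testing with $\zeta^2u$, for a suitable cut-off $\zeta$ supported in $\{K\leq-\alpha/2\}$, gives $\|u\|^q\leq C\|u\|^2$. Thus $\|u\|\leq C$.

We know that $v=u-u_0\geq0$. As $1<p\leq2$,
$$
\max(v^p,\,pu_0^{p-1}v)\leq(u_0+v)^p-u_0^p\leq v^p+pu_0^{p-1}v .
$$
Consequently
\begin{equation}\label{v}
-c_n\Delta v=Kv^p+O(v),\qquad\mathcal Lv\leq K_+v^p .
\end{equation}
Let $d$ be the distance to $\{a_1,\dots,a_m\}$ and $I=\int d^2K_+v^q$. Let $\varphi=\mathcal L^{-1}v\geq0$. The Sobolev, Hardy and Rellich inequalities give $\|\varphi/d\|_q\leq C\|\varphi\|_{H^2}\leq C\|v\|_2$. Hence
$$
\int v^2\leq\int K_+v^p\varphi\leq CI^{1/2}\|v\|_q^{\frac2{n-2}}\|\varphi/d\|_q,\qquad\text{so}\qquad\int v^2\leq CI .
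$$
Testing \eqref{v} with $d^2v$ then gives $\int d^2|\nabla v|^2\leq CI$.

Finally test \eqref{v} with $Yv+\frac1qv\operatorname{div}Y$, for the field $Y$ of Lemma \ref{K}. We have $|Y|\leq Cd$, and the trace free symmetric part of $\nabla Y$ is $O(d^2)$. Therefore
$$
\int(YK)v^q\leq C\int(d^2|\nabla v|^2+v^2)\leq CI .
$$
By $YK\geq0$ and \eqref{YK} the left hand side is at least $\lambda^2I/C$. So $I=0$ for large $\lambda$, whence $v=0$.
\end{proof}

\end{document}
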